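\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\dett}{\det\nolimits_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{\scshape Universality of the Characteristic Polynomial\\ of Elliptic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

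\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Fran\c{c}ois and Garc\'ia-Zelada, which goes back to Bordenave, Chafa\"i and Garc\'ia-Zelada, that the normalized characteristic polynomial of an elliptic random matrix converges outside the ellipse to an explicit random analytic function as soon as $\E|a_{12}a_{21}|^2<\infty$. This condition is also necessary. The conjecture is a special case of a limit theorem for matrices with an arbitrary bounded variance profile and a deterministic deformation, which need not be diagonal, normal or of low rank. The deterministic part of the limit is a real infinitesimal law, made of non-orientable graphs and three infinitesimal cumulants. As a consequence, we count exactly the eigenvalues in separated parts of the spectrum.
\end{abstract}

\section{Introduction}

Girko's elliptic law \cite{gi} concerns a matrix $N^{-1/2}A$ whose entries are centred, have variance one, and are independent apart from a correlation $t=\E[a_{12}a_{21}]$ between mirror entries. The eigenvalues fill an ellipse, which is the unit disc when $t=0$ and collapses to $[-2,2]$ for a Wigner matrix. The map $z\mapsto z^{-1}+tz$ sends the punctured unit disc onto the outside of the ellipse. In this coordinate the characteristic polynomial, divided by its leading behaviour, is
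\[
f_N(z)=\det\big(1+tz^2-zN^{-1/2}A\big)\,e^{-Ntz^2/2}.
\]
For independent and identically distributed entries, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{bcg} showed that $f_N$ converges in law assuming only two moments. For Wigner matrices, where one has the central limit theorem of Bai and Yao \cite{by}, four moments are needed. It was proposed in \cite[\S1.1.5]{bcg} that the condition joining these two cases is
\begin{equation}\label{eq:condition}
\E|a_{12}a_{21}|^2<\infty .
\end{equation}
Fran\c{c}ois and Garc\'ia-Zelada \cite{fg} then proved the convergence of $f_N$ for the complex Gaussian elliptic ensemble. They observed that their proof covers entries which have all moments and match the Gaussian ones up to order four. In \cite[\S1.3.2]{fg} they conjectured that, under \eqref{eq:condition} alone, $f_N$ converges to
\begin{equation}\label{eq:conjecture}
\sqrt{1-\tau z^2}\;e^{-\kappa_2'z^2/2}\,e^{-\kappa_4'z^4/4}\,
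\exp\Big(-\sum_{n\ge1}Y_n\frac{z^n}{\sqrt n}\Big),
\end{equation}
with constants and Gaussian variables as in Theorem \ref{thm:conjecture} below. In this paper we prove this conjecture.

Our starting point is the computation by Gurrola-Viramontes and Mingo \cite{gm} of the $1/N$ correction to the moments of Wigner matrices. They observed that the orientable unicyclic graphs come from double-trees by merging two vertices, and therefore cancel against the correction carried by the double-trees. What remains is a sum over non-orientable graphs together with two local terms, the real infinitesimal cumulants $\kappa_2'$ and $\kappa_4'$ in the sense of C\'ebron and Mingo \cite{cm}. We shall see that this mechanism does not need the matrix to be Hermitian, and that its three remaining terms are the three deterministic factors of \eqref{eq:conjecture}.

The same mechanism takes us beyond the conjecture in three respects. The entries need not be identically distributed, and no regularity is asked of their variances. A deterministic matrix may be added, which produces a new cumulant $\kappa_3'$. Finally, the result holds in the holes of the spectrum, which cannot be reached by an expansion at infinity.

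Let us describe the closest work on these extensions. Hachem and Louvaris \cite{hl} treated the characteristic polynomial for independent entries with a variance profile, and Han \cite{h} applied the method of \cite{bcg} to deformations of finite rank. O'Rourke and Renfrew excluded outliers for real elliptic matrices with four moments \cite{or1}, and proved a central limit theorem for analytic statistics under stronger assumptions than \eqref{eq:condition} \cite{or2}. For deformations of full rank, the spectrum was located by Bordenave and Capitaine \cite{bc} for independent entries with four moments, and by Alt, Erd\H{o}s, Kr\"uger and Nemish \cite{aekn} for general profiles with all moments. Traces of polynomials in Wigner and deterministic matrices were studied by graph methods in \cite{mmps}.

As in \cite{bcg}, we combine a bound on the second moment with the convergence of Taylor coefficients. The bound is the main obstacle. In \cite{bcg} it comes from the orthogonality of principal minors, following Basak and Zeitouni \cite{bz}, and this fails when $t\ne0$. In \cite{fg} it comes from the integrability of the Gaussian ensemble. We separate $a_{ij}a_{ji}$ from its mean, as Koehler and Leung \cite{kl} do by summing over matchings in their recent work on $\alpha$-determinants of Wigner matrices. We then dominate the second moment by Gaussian averages of a Pfaffian. The use of anticommuting variables for such moments is classical, see \cite{bh,af}. Estimating the result by regularized determinants is an idea from constructive field theory \cite{se}.

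\subsection{Elliptic matrices}

We absorb the factor $N^{-1/2}$ into the entries, and usually leave $N$ out of the notation.

\begin{definition}\label{def:elliptic}
An \emph{elliptic matrix} is an $N\times N$ random matrix $X=(x_{ij})$ with centred complex entries, whose laws may depend on $i$, $j$ and $N$, such that
\begin{itemize}
\item the pairs $(x_{ij},x_{ji})$, $i<j$, and the entries $x_{ii}$ are independent;
\item the variables $N|x_{ij}|^2$ (all $i,j,N$) and $N^2|x_{ij}x_{ji}|^2$ ($i\ne j$, all $N$) form a uniformly integrable family.
\end{itemize}
We call $X$ \emph{bounded} if $|x_{ij}|\le CN^{-1/2}$ for a constant $C$.
\end{definition}

\begin{notation}\label{not:parameters}
We write $a^+=a$ and $a^-=\bar a$, entrywise for matrices, and $k_r$ for the classical cumulants. For $\epsilon\in\{+,-\}$ and $i\ne j$ let
\begin{align*}
U_\epsilon(i,j)&=\E[x_{ij}x_{ij}^\epsilon], &
\kappa'_{3,\epsilon}(i,j)&=k_3(x_{ij},x_{ij}^\epsilon,x_{ji}^\epsilon),\\
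T_\epsilon(i,j)&=\E[x_{ij}x_{ji}^\epsilon], &
\kappa'_{4,\epsilon}(i,j)&=k_4(x_{ij},x_{ji},x_{ij}^\epsilon,x_{ji}^\epsilon).
\end{align*}
These involve only the first two moments of $(x_{ij},x_{ji},x_{ij}x_{ji})$. We complete $U_\epsilon$ and $T_\epsilon$ to matrices by choosing any diagonal entries of size $O(1/N)$, non-negative for $U_-$, and we put
\[
\kappa'_{2,\epsilon}(i)=\E[x_{ii}x_{ii}^\epsilon]-U_\epsilon(i,i)-T_\epsilon(i,i).
\]
We abbreviate $S=U_-$, which is the variance profile, and $T=T_+$, which is symmetric.
\end{notation}

\subsection{Statement of results}

\begin{theorem}\label{thm:conjecture}
Let $(a_{ij})_{i,j\ge1}$ be centred and square integrable, with $\E|a_{12}|^2=1$. Suppose that the pairs $(a_{ij},a_{ji})$, $i<j$, and the entries $a_{ii}$ are independent, and that the law of the array is invariant under permutations of the indices. Let $t=\E[a_{12}a_{21}]$, $\tau=\E[a_{12}^2]$ and $r=\E[a_{12}\bar a_{21}]$.

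If \eqref{eq:condition} holds, then $f_N$ converges in law to \eqref{eq:conjecture}, for locally uniform convergence on the unit disc. Here
\[
\kappa_2'=\E[a_{11}^2]-t-\tau,\qquad \kappa_4'=\E[(a_{12}a_{21}-t)^2]-t^2-\tau^2,
\]
and the $Y_n$ are independent centred complex Gaussian variables such that
\begin{itemize}
\item $Y_1$ has the covariance of $a_{11}$, and $Y_2$ that of $a_{12}a_{21}$;
\item $\E[Y_n^2]=\tau^n+t^n$ and $\E|Y_n|^2=1+r^n$ for $n\ge3$.
\end{itemize}
If \eqref{eq:condition} fails, then $(f_N)$ is not tight.
\end{theorem}

In the general theorem the number $z$ is replaced by a deterministic matrix $G$. We write $\circ$ for the entrywise product, $G^t$ for the transpose and $\rho$ for the spectral radius.

\begin{definition}\label{def:stable}
Let $\Delta_G=\diag\big(\sum_jT_{ij}G_{jj}\big)_{i}$ and
\[
F(G)=\det(1-GX+G\Delta_G)\,e^{-\Tr(G\Delta_G)/2}.
\]
Let $\widehat G=G\circ\bar G$. We call $G$ \emph{stable} if there are constants $C$ and $\theta<1$ such that $\|G\|\le C$ and $\rho(S\widehat G)\le\theta$ for all large $N$.
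\end{definition}

\begin{notation}
Let $\ell(K)=\sum_{p\ge1}\Tr(K^p)/p=-\log\det(1-K)$. For stable $G$ and $H$ put
\begin{align*}
m(G)={}&\tfrac12\,\ell\big(U_+(G\circ G)\big)+\tfrac12\sum_i\kappa'_{2,+}(i)\,G_{ii}^2\\
&+\sum_{i\ne j}\kappa'_{3,+}(i,j)\,G_{ii}G_{jj}G_{ji}
+\tfrac14\sum_{i\ne j}\kappa'_{4,+}(i,j)\,G_{ii}^2G_{jj}^2,\\
c_\epsilon(G,H)={}&\ell\big(U_\epsilon(G\circ H^\epsilon)\big)
+\ell\big(T_\epsilon(G\circ (H^\epsilon)^t)\big)
+\sum_i\kappa'_{2,\epsilon}(i)\,G_{ii}H_{ii}^\epsilon\\
&+\sum_{i\ne j}\Big[\kappa'_{3,\epsilon}(i,j)\,G_{ji}(H_{ii}H_{jj})^\epsilon
+\big(\kappa'_{3,\epsilon}(i,j)H_{ji}\big)^\epsilon G_{ii}G_{jj}\Big]\\
&+\tfrac12\sum_{i\ne j}\kappa'_{4,\epsilon}(i,j)\,G_{ii}G_{jj}(H_{ii}H_{jj})^\epsilon .
\end{align*}
The series converge by Lemma \ref{lem:summable}.
\end{notation}

\begin{theorem}\label{thm:main}
Let $X$ be an elliptic matrix, let $\Omega\subseteq\C$ be open, and let $G_N:\Omega\to M_N(\C)$ be holomorphic and stable, uniformly on each compact subset of $\Omega$. Put $F_N(\lambda)=F(G_N(\lambda))$.
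\begin{enumerate}
\item[$(i)$] On compact sets, $\E|F_N(\lambda)|^2$, $m(G_N(\lambda))$ and $c_\pm(G_N(\lambda),G_N(\mu))$ are uniformly bounded for large $N$.
\item[$(ii)$] Suppose that $m(G_N(\lambda))\to m(\lambda)$ and $c_\pm(G_N(\lambda),G_N(\mu))\to c_\pm(\lambda,\mu)$. Then
\[
F_N\longrightarrow e^{-m-Z}
\]
in law, for locally uniform convergence on $\Omega$, where $Z$ is a centred Gaussian holomorphic function with $\E[Z(\lambda)Z(\mu)^\epsilon]=c_\epsilon(\lambda,\mu)$.
\end{enumerate}
\end{theorem}

By $(i)$ and Montel's theorem, every subsequence has a further subsequence to which $(ii)$ applies. Now let $D=D_N$ be deterministic, and suppose that $G=G_N(\lambda)$ solves the Dyson equation
\begin{equation}\label{eq:dyson}
G^{-1}=\lambda-D-\Delta_G .
\end{equation}
Then $F_N$ is a normalized characteristic polynomial:
\begin{equation}\label{eq:charpoly}
F_N(\lambda)=\det(\lambda-D-X)\,\det G\;e^{-\Tr(G\Delta_G)/2}.
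\end{equation}

\begin{corollary}\label{cor:spectrum}
Let $G_N$ be as in Theorem \ref{thm:main} and satisfy \eqref{eq:dyson}. Let $\Gamma\subset\Omega$ be a smooth, positively oriented Jordan curve. With probability tending to one, $D+X$ has no eigenvalue in a given compact subset of $\Omega$, and has exactly $\frac1{2\pi i}\oint_\Gamma\Tr G_N\,d\lambda$ eigenvalues inside $\Gamma$. Under the hypothesis of $(ii)$, if $h$ is holomorphic on and inside $\Gamma$, then these eigenvalues $\lambda_j$ satisfy
\[
\sum_jh(\lambda_j)-\frac1{2\pi i}\oint_\Gamma h\,\Tr G_N\,d\lambda
\longrightarrow\frac1{2\pi i}\oint_\Gamma h'\,(m+Z)\,d\lambda\qquad\text{in law.}
\]
\end{corollary}

\begin{remark}
$(i)$ If $T=0$, as for independent entries, then $G=(\lambda-D)^{-1}$.

\smallskip\noindent
$(ii)$ If all entries of $S$ and $T$ are $1/N$ and $t/N$, then $G=(w-D)^{-1}$ solves \eqref{eq:dyson} with $\lambda=w+tN^{-1}\Tr G$, and $\rho(S\widehat G)=N^{-1}\Tr(GG^*)$. For $D=0$ the stable region is the whole outside of the ellipse.

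\smallskip\noindent
$(iii)$ Let $X$ and $D$ be Hermitian, with $T=S$. For $\eta=\im\lambda>0$, Equation \eqref{eq:dyson} has a holomorphic solution with $\im G<0$ and $\|G\|\le1/\eta$, see \cite{hrs}. The positive vector $g=(-\im G_{ii})_i$ satisfies $g=\widehat G(\eta\one+Sg)$, where $\one$ is the vector of ones. As $Sg\le C\eta^{-1}\one$, we get $\widehat GSg\le\frac{C}{C+\eta^2}\,g$. So stability is automatic in the upper half-plane.
\end{remark}

\subsection{Outline of the paper}
In \textbf{\S2} we collect facts about stable matrices and anticommuting variables. In \textbf{\S3} we write the cumulants of the Taylor coefficients of $\log F$ as sums over graphs without leaves. In \textbf{\S4} we find the graphs that survive, and obtain $m$ and $c_\pm$. The bound on the second moment, Lemma \ref{lem:second moment}, occupies \textbf{\S5}. The theorems are proved in \textbf{\S6}, and \textbf{\S7} contains some final remarks.

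\section{Preliminaries}

The letters $C$ and $c$ denote positive constants which do not depend on $N$, and $N$ is always taken large enough. We write $\|\cdot\|_p$ for the $\ell^p$ norm of a vector and for the Schatten norm of a matrix.

\subsection{Regularized determinants and stable matrices}

If $M$ has eigenvalues $\mu_j$, then $\dett(1+M)=\prod_j(1+\mu_j)e^{-\mu_j}$. We shall use
\begin{align}
|\dett(1+M)|&\le\exp\big(\tfrac12\|M\|_2^2\big),\label{eq:det2}\\
|\dett(1+M)|&\le\exp\big(\re\Tr(-\tfrac12M^2+\tfrac13M^3)+C\|M\|_4^4\big).\label{eq:det4}
\end{align}
Both follow from the scalar case and Weyl's inequality $\sum_j|\mu_j|^p\le\|M\|_p^p$. We also need Carleman's inequality \cite[Thm.~XI.6.27]{ds}: if $1+M$ is invertible, then
\[
|\dett(1+M)|\,\|(1+M)^{-1}\|\le\exp\big(\tfrac12(1+\|M\|_2^2)\big).
\]

\begin{lemma}\label{lem:weights}
Let $S$ be a non-negative matrix with entries $O(1/N)$, and let $G$ be stable for $S$. There are $\theta_1<1$ and $u,v\in[1,C]^N$ such that, entrywise,
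\[
S\widehat Gu\le\theta_1u,\qquad v^t\widehat GS\le\theta_1v^t .
\]
Moreover $\Tr(S\widehat G)^p\le C\theta_1^p$, and $G$ remains stable if we add to $S$ a non-negative matrix whose row sums are at most a small constant.
\end{lemma}

\begin{proof}
The rows and columns of $\widehat G$ sum to at most $\|G\|^2$. So $K=S\widehat G$ has entries $O(1/N)$, and $\|K\|_2\le C$. Fix $\theta_1\in(\theta,1)$. The eigenvalues of $K/\theta_1$ have modulus at most $\theta/\theta_1$, so $|\dett(1-K/\theta_1)|\ge e^{-C\|K\|_2^2}$. By Carleman's inequality, $u=(1-K/\theta_1)^{-1}\one$ has $\|u\|_2\le C\sqrt N$. The Neumann series gives $u\ge\one$. The relation $u=\one+Ku/\theta_1$ gives $Ku\le\theta_1u$ and $u\le C\one$. We obtain $v$ in the same way from $(\widehat GS)^t$.

Next, $\Tr K^p\le CN^{-1}\one^tK^{p-1}u\le C\theta_1^{p}$. Finally, if $S'\ge0$ has row sums at most $\delta$, then $(S+S')\widehat Gu\le(\theta_1+C\delta)u$.
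\end{proof}

\begin{notation}
Let $m_n(G)$ be the part of $m(G)$ of degree $n$ in $G$. Let $c_{\epsilon,n,n'}(G,H)$ be the part of $c_\epsilon(G,H)$ of degree $n$ in $G$ and $n'$ in $H^\epsilon$.
\end{notation}

\begin{lemma}\label{lem:summable}
If $G$ and $H$ are stable, then $|m_n(G)|\le Ce^{-cn}$ and $|c_{\epsilon,n,n'}(G,H)|\le Ce^{-c(n+n')}$.
\end{lemma}

\begin{proof}
We have $\kappa'_{b,\epsilon}=O(N^{-b/2})$ and $\sum_{ij}|G_{ij}|\le CN^{3/2}$, so the terms containing these cumulants are bounded. Let $S_1$ be $S$ with $C/N$ added on the diagonal, so that $|U_\epsilon(i,j)|\le S_1(i,j)$ and $|T_\epsilon(i,j)|^2\le S_1(i,j)S_1(j,i)$ for all $i,j$. Let $K$ be either of the matrices to which $\ell$ is applied in $c_\epsilon(G,H)$. The Cauchy--Schwarz inequality, applied to the sum over closed walks, gives
\[
|\Tr K^p|^2\le\Tr(S_1\widehat G)^p\;\Tr(S_1\widehat H)^p .
\]
Now apply Lemma \ref{lem:weights}. The series in $m(G)$ is a special case.
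\end{proof}

\subsection{Anticommuting variables}

We use anticommuting generators $\psi_i^a$, with $i\in[N]$ and $a\in[4]$, and the Berezin integral; see \cite[App.~A]{css}. Even elements commute. Integrating over the generators which occur, we have
\begin{equation}\label{eq:berezin}
\int e^{\sum_{ij}B_{ij}\psi_i^1\psi_j^2}=\det B,\qquad
\Big(\int e^{\frac12\psi^t\mathbf B\psi}\Big)^2=\det\mathbf B
\end{equation}
for any $N\times N$ matrix $B$ and any antisymmetric $4N\times4N$ matrix $\mathbf B$. Let $\phi=(\phi_\alpha)$ and $\zeta$ be centred and jointly complex Gaussian. For even nilpotent elements $\beta_\alpha$, and for a polynomial $P$, Wick's formula gives
\begin{align}
\E\, e^{\sum_\alpha\phi_\alpha\beta_\alpha}&=\exp\Big(\tfrac12\sum_{\alpha,\alpha'}\E[\phi_\alpha\phi_{\alpha'}]\,\beta_\alpha\beta_{\alpha'}\Big),\label{eq:wick}\\
\E[P(\phi)e^\zeta]&=e^{\E[\zeta^2]/2}\;\E\,P\big(\phi+\E[\zeta\phi]\big).\label{eq:shift}
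\end{align}

\section{Basic calculations: cumulants as sums over graphs}

In this section and the next, $X$ is bounded and the deterministic matrices have bounded norm. Stability is not needed. We define $L_n(G)$ by the identity of formal power series
\begin{equation}\label{eq:Ln}
F(zG)=\exp\Big(-\sum_{n\ge1}z^nL_n(G)\Big).
\end{equation}
When $G=1$ and $T$ is constant, these are the traces of Chebyshev polynomials used in \cite{fg}.

\subsection{The graph of a decorated partition}

Fix matrices $G_1,\dots,G_r$, signs $\epsilon_1,\dots,\epsilon_r$ and integers $n_1,\dots,n_r\ge1$ with sum $n$. Number the occurrences of $X$ in the traces $(\Tr(XG_a)^{n_a})^{\epsilon_a}$ by $l\in[n]$, and call them \emph{letters}. Let $\gamma$ be the permutation which sends a letter to the next one in its trace. When we expand the traces, the letter $l$ becomes the $(i_l,j_l)$-entry of $X^{\epsilon_a}$. It is followed by the $(j_l,i_{\gamma(l)})$-entry of $G_a^{\epsilon_a}$.

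Call a partition of $[n]$ \emph{connected} if its blocks link together all the cycles of $\gamma$. By the formula of Leonov and Shiryaev \cite{ls}, the joint cumulant of the $r$ products of entries is the sum, over connected partitions, of the product of the cumulants of the blocks. Singletons give zero. The cumulant of a block $B$ vanishes unless the sets $\{i_l,j_l\}$, $l\in B$, coincide.

\begin{definition}
Let $B$ be a block with first letter $l_0$. A \emph{decoration} of $B$ is one of the following systems of constraints.
\begin{itemize}
\item $B$ is \emph{oriented}: each other letter $l\in B$ is declared \emph{parallel}, with $(i_l,j_l)=(i_{l_0},j_{l_0})$, or \emph{opposite}, with $(i_l,j_l)=(j_{l_0},i_{l_0})$.
\item $B$ is \emph{diagonal}: all the indices $i_l,j_l$, $l\in B$, are equal.
\end{itemize}
\end{definition}

We write the cumulant of $B$ as a sum over decorations. Each term is the indicator of the constraints times a \emph{weight}, which depends on $(i_{l_0},j_{l_0})$ and is $O(N^{-|B|/2})$. For $|B|\ge3$ the weight is the cumulant itself, except that oriented blocks get weight zero when $i_{l_0}=j_{l_0}$. For $|B|=2$ we use
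\begin{equation}\label{eq:pair}
k_2(x_{ij},x_{i'j'}^\epsilon)=\delta_{ii'}\delta_{jj'}U_\epsilon(i,j)+\delta_{ij'}\delta_{ji'}T_\epsilon(i,j)+\delta_{ij}\delta_{ii'}\delta_{ij'}\kappa'_{2,\epsilon}(i)
\end{equation}
and its complex conjugate.

For a decorated partition $\pi$ without singletons, let $\cG(\pi)$ be the following multigraph. Its vertices are the symbols $i_l,j_l$, identified according to the constraints. Its $n$ edges join $j_l$ to $i_{\gamma(l)}$ and carry the deterministic matrices. An oriented block $B$ has two vertices of degree $|B|$, which we call \emph{mates}. A diagonal block has one vertex of degree $2|B|$. Let $W(\pi)$ be the sum, over all labellings of the vertices by $[N]$, of the product of the weights and of the entries on the edges. The joint cumulant of the $r$ traces is then the sum of $W(\pi)$ over connected $\pi$.

\begin{remark}
The labellings are not required to be injective. So a double-tree is counted together with all the graphs obtained by merging its vertices. This carries out the cancellation of \cite{gm} in advance, and it is the reason why the weights are cumulants.
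\end{remark}

\subsection{Removing the leaves}

A \emph{leaf} of $\pi$ is a vertex of degree two which carries a loop. A block contains a leaf exactly when it is a pair $\{l,\gamma(l)\}$ of opposite letters. By \eqref{eq:pair}, summing over the label of the leaf replaces $XGX$ by $\Delta_G$.

\begin{lemma}\label{lem:pruning}
We have
\[
k_r\big(n_1L_{n_1}(G_1)^{\epsilon_1},\dots,n_rL_{n_r}(G_r)^{\epsilon_r}\big)=\sum_\pi W(\pi),
\]
where $\pi$ runs over the connected decorated partitions without singletons or leaves.
\end{lemma}

\begin{proof}
By \eqref{eq:Ln},
\[
\sum_nz^nL_n(G)=\sum_{p\ge1}\frac1p\Tr(zXG-z^2\Delta_GG)^p+\frac{z^2}2\Tr(\Delta_GG).
\]
A word of degree $n$ in the $p$-th power, together with a starting point in $\Z/n\Z$, amounts to a tiling of the $n$-cycle by $p$ tiles of length one or two, together with a distinguished tile. Hence
\[
nL_n(G)=\sum_{\mathcal M}(-1)^{|\mathcal M|}\Tr w_{\mathcal M}.
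\]
Here $\mathcal M$ runs over the families of disjoint two-element sets $\{l,l+1\}\subseteq\Z/n\Z$, and $w_{\mathcal M}$ is the cyclic word $(XG)^n$ with $XGX$ replaced by $\Delta_G$ at each member of $\mathcal M$. For $n=2$ two tilings give the same set, and the term $\frac{z^2}2\Tr(\Delta_GG)$ removes one of them.

Choose a family $\mathcal M_a$ for each trace. The joint cumulant of the $(\Tr w_{\mathcal M_a})^{\epsilon_a}$ is the sum of $W(\pi)$ over those connected $\pi$ in which every member of $\bigcup_a\mathcal M_a$ is a block of two opposite letters. So the total coefficient of $W(\pi)$ is $\sum(-1)^{|\mathcal M|}$, over all sets $\mathcal M$ of blocks of $\pi$ containing a leaf. This is $1$ if $\pi$ has no leaf and $0$ otherwise.
\end{proof}

\section{The Asymptotic Expansion of the Cumulants}

\subsection{The graphs that survive}

A \emph{digon} consists of two vertices joined by two edges. A \emph{barbell} of length $p\ge0$ is a path with $p$ edges and a loop attached at each end. For $p=0$ it is a vertex with two loops.

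\begin{lemma}\label{lem:survivors}
Let $\pi$ have no leaf. Then $W(\pi)=O(N^{-1/2})$, unless every component of $\cG(\pi)$ is a digon, a vertex with two loops, or a barbell of length one whose vertices are mates.
\end{lemma}

\begin{proof}
The product of the weights is $O(N^{-n/2})$, and $n$ is the number of edges. For a connected graph $K$ with $v$ vertices and $e$ edges, let $\Sigma(K)$ be the sum over labellings of the product of the moduli of the entries on its edges. The rows and columns of our matrices have $\ell^2$ norm at most $C$, and so $\ell^1$ norm at most $C\sqrt N$. Summing along a spanning tree gives
\begin{equation}\label{eq:tree}
\Sigma(K)\le CN^{(v+1)/2}.
\end{equation}
If $K$ contains a cycle of length $p\ge2$, this improves to $CN^{v/2}$. Indeed, each vertex off the cycle contributes $C\sqrt N$, and the sum over the cycle is at most a product of $p$ Hilbert--Schmidt norms.

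Let $K$ be a component of $\cG(\pi)$. All degrees are at least two, so $e\ge v$. If $e=v$, then $K$ is a cycle, of length at least two because there is no leaf. If $e=v+1$ and all cycles are loops, then $K$ is a barbell. It follows that $\Sigma(K)\le CN^{e/2}$ always, and that $\Sigma(K)\le CN^{(e-1)/2}$ unless $K$ is a cycle or a barbell. We may therefore assume that all components are of these two kinds.

Suppose that $K$ is a cycle of length at least three or a barbell, and that one of its edges joins distinct vertices $\alpha,\beta$ which are not mates. Fix all the other labels in $\cG(\pi)$. No weight depends on both $\alpha$ and $\beta$, so the sum over their labels has the form $\sum_{ij}f_iG_{ij}g_j$. It is at most $C\|f\|_2\|g\|_2$. Apart from the weights, $\|f\|_2\le C\sqrt N$ if $\alpha$ carries a loop, and $\|f\|_2\le C$ otherwise. The same holds for $g$.

We sum over the rest of $K$ using \eqref{eq:tree}. For a cycle, a path with $v-2$ vertices remains, and we get $CN^{(v-1)/2}$. For a barbell, paths with $v_1,v_2\ge0$ vertices remain, where $v_1+v_2=v-2$, and we get $CN^{(v_1+1)/2}N^{(v_2+1)/2}=CN^{v/2}$. Both bounds equal $CN^{(e-1)/2}$, so $W(\pi)=O(N^{-1/2})$. A vertex has at most one mate, so such an edge exists unless $K$ is one of the graphs in the statement.
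\end{proof}

\subsection{The annulus, the M\"obius strip and the local terms}

\begin{lemma}\label{lem:cumulants}
Let $X$ be bounded. Up to errors $O(N^{-1/2})$,
\[
\E L_n(G)=m_n(G),\qquad k_2\big(L_n(G),L_{n'}(H)^\epsilon\big)=c_{\epsilon,n,n'}(G,H),
\]
and the joint cumulants of order $r\ge3$ of the variables $L_{n_a}(G_a)^{\epsilon_a}$ vanish.
\end{lemma}

\begin{proof}
We list the connected $\pi$ that survive Lemma \ref{lem:survivors}. A trace walks through $\cG(\pi)$ by crossing a block and an edge alternately.

Suppose first that all components are digons. Then all blocks are oriented pairs. By connectedness, $p=n/2$ blocks and $p$ digons alternate along a single necklace. A trace never reverses its direction on the necklace, and each block is crossed twice. So there are two possibilities.
\begin{itemize}
\item One trace goes round twice. Then the blocks are the parallel pairs $\{l,l+p\}$. This is the M\"obius strip of \cite{gm}. It contributes $\Tr(U_+(G\circ G))^p$ to $\E[2pL_{2p}(G)]$.
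\item Two traces go round once each. Then $\pi$ is determined by their relative direction and by the partner of the first letter. These annuli contribute
\[
p\Tr\big(U_\epsilon(G\circ H^\epsilon)\big)^p+p\Tr\big(T_\epsilon(G\circ(H^\epsilon)^t)\big)^p
\]
to $k_2(pL_p(G),pL_p(H)^\epsilon)$.
\end{itemize}
This gives the terms of $m$ and $c_\epsilon$ that contain $\ell$.

Otherwise some vertex has degree three or four. No edge leaves the block of this vertex, so by connectedness it is the only block. There are three cases.

\smallskip\noindent\textit{Case $(a)$: a diagonal pair.}
Both edges are loops. The lengths of the traces are $(2)$ or $(1,1)$. We obtain $\sum_i\kappa'_{2,+}(i)G_{ii}^2$ and $\sum_i\kappa'_{2,\epsilon}(i)G_{ii}H^\epsilon_{ii}$ respectively.

\smallskip\noindent\textit{Case $(b)$: an oriented block of size three.}
Exactly one edge is not a loop. Each letter moves from one mate to the other, so a trace of odd length must use this edge. The lengths are therefore $(3)$, $(1,2)$ or $(2,1)$. For $(3)$ there are three admissible decorations, each giving $\sum_{i\ne j}\kappa'_{3,+}(i,j)G_{ii}G_{jj}G_{ji}$. For $(1,2)$ there are two, each giving $\sum_{i\ne j}\kappa'_{3,\epsilon}(i,j)G_{ji}(H_{ii}H_{jj})^\epsilon$. The lengths $(2,1)$ give the other $\kappa_3'$ term in the same way.

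\smallskip\noindent\textit{Case $(c)$: an oriented block of size four.}
All edges are loops, so the letters of each trace alternate in direction. The lengths are $(4)$, with one decoration, or $(2,2)$, with two. Each decoration gives the corresponding sum containing $\kappa_4'$.

\smallskip
In no case is $r\ge3$. Dividing by $n_1\cdots n_r$, as in Lemma \ref{lem:pruning}, we obtain the stated formulas.
\end{proof}

\section{The second moment}

To compare $X$ with its truncations we shall need to vary $x_{ij}x_{ji}$ independently of its two factors. We therefore work with a slightly more general function than $F$.

\begin{notation}
Let $T$ be any symmetric matrix, and use it to define $\Delta_G$. As a polynomial in the entries of $X$, the function $F(G)$ has degree at most one in each entry. For $i<j$, replace the product $x_{ij}x_{ji}$ by $T_{ij}+y_{ij}$ in every monomial that contains it. We denote the result by $F(G;T,x,y)$. It equals $F(G)$ when $y_{ij}=x_{ij}x_{ji}-T_{ij}$.
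\end{notation}

\begin{lemma}\label{lem:second moment}
Let $S$ be a non-negative matrix with entries at most $C/N$, and let $G$ be stable for $S$. Suppose that the triples $(x_{ij},x_{ji},y_{ij})$, $i<j$, and the variables $x_{ii}$ are centred and independent. Suppose also that $|T_{ii}|+\E|x_{ii}|^2\le C/N$, and that off the diagonal
\[
\E|x_{ij}|^2\le S_{ij},\qquad |T_{ij}|^2\le S_{ij}S_{ji},\qquad \E|y_{ij}|^2\le C/N^2 .
\]
Then $\E|F(G;T,x,y)|^2$ is bounded in terms of $C$ and the stability constants only.
\end{lemma}

\subsection{A Gaussian average of regularized determinants}

The proof of Lemma \ref{lem:second moment} leads to the following average. Since the profile has no regularity, \eqref{eq:det2} alone would only give the bound $e^{C\sqrt N}$.

\begin{lemma}\label{lem:gaussian}
Let $\Lambda$ be a complex symmetric $6N\times6N$ matrix with $\|\Lambda\|\le\theta<1$, whose rows have $\ell^2$ norm at most $CN^{-1/2}$. There is a centred complex Gaussian vector $\omega$, with $\E[\omega\omega^t]=\Lambda$, which has the following property. If a square matrix $M$ depends linearly on $\omega$, and
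\[
\|M\|_2^2\le2\|\omega\|_2^2,\qquad\|M\|_4\le C\|\omega\|_4,
\]
then $\E|\dett(1+M)|^{1/2}\le C'\exp|\E\Tr M^2|$, where $C'$ depends only on $C$ and $\theta$.
\end{lemma}

\begin{proof}
By Takagi's factorization, $\Lambda=JJ^t$, where $J^*J=\Sigma$ is the diagonal matrix of singular values of $\Lambda$ and $(JJ^*)^2=\Lambda\Lambda^*$. Let $\omega=J\xi$, with $\xi$ a real standard Gaussian vector. We have $\|\Sigma\|_2\le C$, and so $\Tr\Sigma\le C\sqrt N$. Fix $\alpha>1$ with $\alpha\theta<1$, and let $\alpha'$ be the conjugate exponent. Write $\Theta=|\dett(1+M)|^{1/2}$. By \eqref{eq:det2},
\begin{equation}\label{eq:crude}
\E\,\Theta^\alpha\le\E\,e^{\alpha\langle\xi,\Sigma\xi\rangle/2}=\det(1-\alpha\Sigma)^{-1/2}\le e^{C\sqrt N}.
\end{equation}

Next we show that $\|\omega\|_4$ is concentrated on the same scale. For a diagonal matrix $Y\ge0$ with $\|Y\|_2=1$,
\[
\|J^*YJ\|=\rho(YJJ^*)\le\|YJJ^*\|_2=\Big(\sum_iY_{ii}^2(\Lambda\Lambda^*)_{ii}\Big)^{1/2}\le CN^{-1/2}.
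\]
Since $\|J\xi\|_4^2=\sup_Y\langle J\xi,YJ\xi\rangle$, the function $\xi\mapsto\|\omega\|_4$ is $CN^{-1/4}$-Lipschitz. Also $\E\|\omega\|_4^4\le3\sum_i((JJ^*)_{ii})^2\le3\|\Lambda\|_2^2\le C$. Let $\mathcal K=\{\xi:\|\omega\|_4\le b\}$. For large $b$, Gaussian concentration gives $\mathbb P(\xi\notin\mathcal K)\le e^{-cb^2\sqrt N}$. By H\"older's inequality and \eqref{eq:crude}, we can fix $b$ so that $\E[\Theta;\,\xi\notin\mathcal K]\le1$.

On $\mathcal K$, inequality \eqref{eq:det4} gives $\Theta\le Ce^{Q_2+Q_3}$, where
\[
Q_2=-\tfrac14\re\Tr M^2,\qquad Q_3=\tfrac16\re\Tr M^3 .
\]
Write $Q_2=\frac12\langle\xi,B\xi\rangle$ with $B$ real symmetric. From $|Q_2|\le\frac12\|\omega\|_2^2$ we get $-\Sigma\le B\le\Sigma$. Hence $\|B\|\le\theta$ and, by the min-max principle, $\|B\|_2^2\le2\|\Sigma\|_2^2$. Therefore
\[
\E\,e^{\alpha Q_2}=\det(1-\alpha B)^{-1/2}\le Ce^{\alpha\Tr B/2}=Ce^{\alpha\E Q_2}.
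\]

The gradient of $Q_3$ has norm at most $C\|M\|_4^2$, which is bounded on the symmetric convex set $\mathcal K$. The composition of $Q_3$ with the nearest point projection onto $\mathcal K$ is thus odd and $C$-Lipschitz. It has mean zero, so Gaussian concentration gives $\E[e^{\alpha'Q_3};\,\xi\in\mathcal K]\le C$. H\"older's inequality now gives $\E[\Theta;\,\xi\in\mathcal K]\le Ce^{\E Q_2}$.
\end{proof}

\subsection{The reduction to a Pfaffian}

\begin{proof}[Proof of Lemma \ref{lem:second moment}]
Write $F=F(G;T,x,y)$. By continuity we may assume that $G$ is invertible.

\medskip\noindent\textit{Step 1: rescaling.}
Take $u,v$ from Lemma \ref{lem:weights}. Multiply $G_{ij}$ by $\sqrt{v_iu_j}$, divide $x_{ij}$ by $\sqrt{u_iv_j}$ and $S_{ij}$ by $u_iv_j$, and divide $T_{ij}$ and $y_{ij}$ by $\sqrt{u_iv_iu_jv_j}$. This conjugates $GX$ and $G\Delta_G$ by the same diagonal matrix, so $F$ is unchanged. For the new $G$ put
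\[
p_i=(GG^*)_{ii}+\delta,\qquad q_i=(G^*G)_{ii}+\delta .
\]
For a small constant $\delta>0$, the inequalities of Lemma \ref{lem:weights} become $\sum_jS_{ij}p_j\le\theta_2$ and $\sum_iq_iS_{ij}\le\theta_2$, with $(1+\delta)\theta_2<1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:norm one}
\|K\|\le\theta_2,\qquad\text{where }K_{ij}=\sqrt{q_i}\,S_{ij}\sqrt{p_j}.
\end{equation}
Since $\sqrt{K_{ij}K_{ji}}\le(K_{ij}+K_{ji})/2$, we also have
\begin{equation}\label{eq:norm two}
\big\|\big((p_iq_i)^{1/4}B_{ij}(p_jq_j)^{1/4}\big)_{ij}\big\|\le\theta_2\qquad\text{whenever }|B_{ij}|^2\le S_{ij}S_{ji}.
\end{equation}

\medskip\noindent\textit{Step 2: Gaussian entries.}
The function $F$ is affine in each triple and in each $x_{ii}$. So $\E|F|^2$ is the value, on the coefficients of $F$, of the tensor product of the Gram matrices of the families $(1,x_{ij},x_{ji},y_{ij})$ and $(1,x_{ii})$. It can only increase when these Gram matrices increase in the positive semidefinite order.

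The Gram matrix of $(x_{ij},x_{ji},y_{ij})$ is at most the direct sum of $1+\delta$ times that of $(x_{ij},x_{ji})$ and of the number $(1+\delta^{-1})\E|y_{ij}|^2$. We may therefore replace $(x_{ij},x_{ji})$ by a circularly symmetric Gaussian pair with $1+\delta$ times its Gram matrix, and take
\[
y_{ij}=x_{ij}x_{ji}+\eta_{ij}.
\]
Here the $\eta_{ij}=\pm C/N$ are independent symmetric signs. The new $y_{ij}$ is centred, and orthogonal to $x_{ij}$ and $x_{ji}$.

Let $E_{ij}=\psi_i^1\psi_j^2$, so that $E_{ij}^2=0$ and $E_{ij}E_{ji}=-E_{ii}E_{jj}$. Write $\det(G^{-1}+\Delta_G-X)$ as in \eqref{eq:berezin}. After our substitution, the pair $i<j$ contributes to the integrand the factor
\[
1-x_{ij}E_{ij}-x_{ji}E_{ji}+(T_{ij}+y_{ij})E_{ij}E_{ji}
=e^{-x_{ij}E_{ij}-x_{ji}E_{ji}-(T_{ij}+\eta_{ij})E_{ii}E_{jj}}.
\]
Hence
\begin{equation}\label{eq:integral}
F=\det G\;e^{-\Tr(G\Delta_G)/2}\int e^{\mathcal A}\prod_i(1-x_{ii}E_{ii})\prod_{i<j}(1-\eta_{ij}E_{ii}E_{jj}),
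\end{equation}
where
\[
\mathcal A=\sum_{i,j}(G^{-1}+\Delta_G)_{ij}E_{ij}-\sum_{i\ne j}x_{ij}E_{ij}-\frac12\sum_{i,j}T_{ij}E_{ii}E_{jj}.
\]

\medskip\noindent\textit{Step 3: moving the fourth moment to the diagonal.}
Expand the two products in \eqref{eq:integral} as $\sum_{I\subseteq[N]}b_I\prod_{i\in I}E_{ii}$. This gives $F=\sum_Ib_IF_I$, where the $F_I$ depend only on the off-diagonal $x_{ij}$. The coefficient $b_I$ is a sum of monomials indexed by the involutions of $I$, and distinct monomials are orthogonal. A set of size $k\ge1$ has at most $(2\sqrt k)^k$ involutions. Thus, for a constant $C_1$,
\[
\E|F|^2\le\sum_I\big(C_1\sqrt{|I|}/N\big)^{|I|}\,\E|F_I|^2\le\sum_{k=0}^N2^{-k}\,\Phi\big(2C_1\sqrt k/N\big),
\]
where $\Phi(s)=\sum_Is^{|I|}\E|F_I|^2$. It is therefore enough to prove that
\begin{equation}\label{eq:Phi}
\Phi(s)\le Ce^{CNs}\qquad\text{for }0\le s\le2C_1N^{-1/2}.
\end{equation}
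Note that $\Phi(s)$ is the second moment of \eqref{eq:integral} when $\eta=0$ and the $x_{ii}$ are circularly symmetric Gaussian variables of variance $s$. We now assume this.

\medskip\noindent\textit{Step 4: the auxiliary field.}
Write $\bar F$ in the same way, using $E'_{ij}=\psi_i^3\psi_j^4$. Let $\tilde S_{ij}=\E|x_{ij}|^2$, so that $\tilde S_{ii}=s$. Let $\tilde T_{ij}=\E[x_{ij}\bar x_{ji}]$ for $i\ne j$, and $\tilde T_{ii}=0$. Put $\beta_i^{ab}=\psi_i^a\psi_i^b$. Then $E_{ij}E'_{ij}=-\beta_i^{13}\beta_j^{24}$ and $E_{ij}E'_{ji}=\beta_i^{14}\beta_j^{23}$. We average $F\bar F$ over $x$ using \eqref{eq:wick}. The quartic part of the resulting exponent is
\[
\sum_{i,j}\Big(-\tfrac12T_{ij}\beta_i^{12}\beta_j^{12}-\tfrac12\bar T_{ij}\beta_i^{34}\beta_j^{34}-\tilde S_{ij}\beta_i^{13}\beta_j^{24}+\tilde T_{ij}\beta_i^{14}\beta_j^{23}\Big).
\]
By \eqref{eq:wick} again, its exponential is $\E\exp\big(\sum_i\sum_{a<b}\phi_i^{ab}\beta_i^{ab}\big)$. Here $\phi$ is any centred complex Gaussian family whose only non-zero bilinear moments are
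\begin{equation}\label{eq:field}
\begin{aligned}
\E[\phi_i^{12}\phi_j^{12}]&=-T_{ij},&\qquad \E[\phi_i^{34}\phi_j^{34}]&=-\bar T_{ij},\\
\E[\phi_i^{13}\phi_j^{24}]&=-\tilde S_{ij},& \E[\phi_i^{14}\phi_j^{23}]&=\tilde T_{ij}.
\end{aligned}
\end{equation}

Let $V$ be the antisymmetric $4N\times4N$ matrix with zero diagonal blocks and $(a,b)$-block $\diag(\phi^{ab})$ for $a<b$. Let
\[
\bG=\begin{pmatrix}0&-G^t\\ G&0\end{pmatrix}\oplus\begin{pmatrix}0&-G^*\\ \bar G&0\end{pmatrix},
\qquad P(\phi)=|\det G|^2\int e^{\frac12\psi^t(\bG^{-1}+V)\psi}.
\]
Then $P(\phi)^2=\det(1+\bG V)$ by \eqref{eq:berezin}. We have shown that $\Phi(s)$ is $e^{-\re\Tr(G\Delta_G)}$ times the mean of $P$, evaluated with $\phi^{12}$ shifted by the diagonal of $\Delta_G$ and $\phi^{34}$ by its conjugate. Now let
\[
\zeta=-\tfrac12\Tr(\bG V)=-\sum_j\big(G_{jj}\phi_j^{12}+\bar G_{jj}\phi_j^{34}\big).
\]
By \eqref{eq:field}, $\E[\zeta\phi]$ is exactly this shift, and $\E[\zeta^2]=-2\re\Tr(G\Delta_G)$. So \eqref{eq:shift} gives
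\begin{equation}\label{eq:pfaffian}
\Phi(s)=\E[P(\phi)e^\zeta]\le\E|\dett(1+\bG V)|^{1/2}.
\end{equation}

\medskip\noindent\textit{Step 5: the choice of the field.}
Let $d^1=d^3=q$ and $d^2=d^4=p$, and put $\omega_i^{ab}=(d_i^ad_i^b)^{1/4}\phi_i^{ab}$. Then \eqref{eq:field} prescribes $\Lambda=\E[\omega\omega^t]$. The diagonals of $T$ and $\tilde S$ contribute $O(N^{-1/2})$ to its norm. So \eqref{eq:norm one} and \eqref{eq:norm two} give $\|\Lambda\|\le(1+\delta)\theta_2+O(N^{-1/2})$. The entries in a row of $\Lambda$ are $O(1/N)$, except for at most one which is $O(s)$. Thus Lemma \ref{lem:gaussian} applies, and we take the vector $\omega$ that it provides.

Write the polar decomposition of $\bG$ as $|\bG^*|^{1/2}\mathbf U|\bG|^{1/2}$, with $\mathbf U$ unitary. Then
\[
M=|\bG|^{1/2}\,V\,|\bG^*|^{1/2}\,\mathbf U
\]
has the same eigenvalues as $\bG V$, and $\|M\|_4\le\|\bG\|\|V\|_4\le C\|\omega\|_4$. We have $|\bG|=\bigoplus_aA_a$ and $|\bG^*|=\bigoplus_a\bar A_a$, where $A_1^2,\dots,A_4^2$ are $G^*G$, $\bar GG^t$, $G^t\bar G$ and $GG^*$. In particular $\sum_j|A_a(i,j)|^2\le d_i^a$. Using $|\phi_i\phi_j|\le(|\phi_i|^2+|\phi_j|^2)/2$ and then the Cauchy--Schwarz inequality,
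\[
\|M\|_2^2\le2\sum_{a<b}\sum_{i,j}|A_a(i,j)A_b(i,j)|\,|\phi_i^{ab}\phi_j^{ab}|
\le2\sum_{a<b}\sum_i\sqrt{d_i^ad_i^b}\,|\phi_i^{ab}|^2=2\|\omega\|_2^2 .
\]
Finally, by \eqref{eq:field},
\[
|\E\Tr M^2|=|\E\Tr(\bG V)^2|\le C\sum_{i,j}(N^{-1}+s\delta_{ij})|G_{ij}|^2\le C(1+Ns).
\]
Now \eqref{eq:Phi} follows from \eqref{eq:pfaffian} and Lemma \ref{lem:gaussian}.
\end{proof}

\section{Truncation and the proofs of the theorems}

For $R\ge1$ let $X^{[R]}$ be the bounded elliptic matrix obtained by replacing each entry of modulus greater than $RN^{-1/2}$ by zero, and then centring. We mark the objects attached to it by $[R]$, and keep the diagonals chosen in Notation \ref{not:parameters}. Since $S^{[R]}\le S$, a stable matrix for $X$ is stable for $X^{[R]}$ with the same constants.

\begin{lemma}\label{lem:truncation}
Let $G$ and $H$ be stable. As $R\to\infty$, uniformly in large $N$,
\[
\E|F^{[R]}(G)-F(G)|^2+|m^{[R]}(G)-m(G)|+|c^{[R]}_\epsilon(G,H)-c_\epsilon(G,H)|\longrightarrow0 .
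\]
\end{lemma}

\begin{proof}
Let $y_{ij}=x_{ij}x_{ji}-T_{ij}$. A given pair is truncated with probability $O(R^{-2})$, and the centring constants are $O(R^{-1}N^{-1/2})$. By uniform integrability there are numbers $\delta_R\to0$ such that
\[
\sqrt N\,\|x^{[R]}_{ij}-x_{ij}\|_{L^2}\le\delta_R,\quad
N\|y^{[R]}_{ij}-y_{ij}\|_{L^2}\le\delta_R,\quad
N|T^{[R]}_{ij}-T_{ij}|\le\delta_R .
\]
So the entries of $U_\epsilon$ and $T_\epsilon$ change by $O(\delta_R/N)$, and $\kappa'_{b,\epsilon}$ changes by $O(\delta_RN^{-b/2})$. Each fixed $m_n$ and $c_{\epsilon,n,n'}$ then changes by $O(\delta_R)$. Lemma \ref{lem:summable} bounds the tails of the series uniformly in $R$. This deals with $m$ and $c_\epsilon$.

For $w\in\C$ let $x(w)=x+w(x^{[R]}-x)$, and define $y(w)$ and $T(w)$ likewise. By Lemma \ref{lem:weights} we can fix $\delta\in(0,1)$ so that $G$ is stable for the profile $(\sqrt{S_{ij}}+\delta N^{-1/2})^2$. With this profile, Lemma \ref{lem:second moment} applies whenever $|w|\le\delta^2/\delta_R$. So the holomorphic $L^2$-valued function
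\[
w\longmapsto F\big(G;T(w),x(w),y(w)\big)
\]
is bounded by $C$ on that disc. Its values at $0$ and $1$ are $F(G)$ and $F^{[R]}(G)$. By Cauchy's estimate they differ by $O(\delta_R)$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part $(i)$ follows from Lemmas \ref{lem:second moment} and \ref{lem:summable}. By the mean value inequality, $\E\sup_K|F_N|^2$ is bounded for each compact $K\subset\Omega$ and large $N$. So $(F_N)$ is tight, by Montel's theorem. By Vitali's theorem $m(\lambda)$ is holomorphic, and $c_-(\lambda,\mu)$ is holomorphic in $(\lambda,\bar\mu)$. Hence a Gaussian field with covariances $c_\pm$ has a holomorphic version. It remains to find the finite-dimensional limits.

Fix finitely many points $\lambda_a\in\Omega$ and let $G_a=G_N(\lambda_a)$. It is enough to work along a subsequence on which $m_n^{[R]}(G_a)$ and $c^{[R]}_{\epsilon,n,n'}(G_a,G_b)$ converge for all indices and all integers $R$. Fix $R$. By Lemma \ref{lem:cumulants}, the variables $L_n^{[R]}(G_a)$ converge jointly in law to a Gaussian family $(\mathcal L_{n,a})$. By Lemma \ref{lem:summable}, $\|\mathcal L_{n,a}\|_{L^2}\le Ce^{-cn}$. So the function $\exp(-\sum_nz^n\mathcal L_{n,a})$ is almost surely holomorphic on a disc of radius greater than one. By \eqref{eq:Ln}, its Taylor coefficients are the joint limits in law of those of $z\mapsto F^{[R]}(zG_a)$.

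The matrices $zG_a$ are also stable for $z$ in a disc of radius greater than one. By Lemma \ref{lem:second moment} and Cauchy's estimate, the Taylor series of $F^{[R]}(zG_a)$ converges in $L^2$ at $z=1$, uniformly in $N$. Hence, jointly in $a$,
\[
F^{[R]}(G_a)\longrightarrow\exp\Big(-\sum_n\mathcal L_{n,a}\Big)\qquad\text{in law.}
\]
The Gaussian vector $(\sum_n\mathcal L_{n,a})_a$ has means $\lim_Nm^{[R]}(G_a)$ and covariances $\lim_Nc_\pm^{[R]}(G_a,G_b)$. We now let $R\to\infty$. Lemma \ref{lem:truncation} shows that $(F(G_a))_a$ converges in law to $(e^{-m(\lambda_a)-Z(\lambda_a)})_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectrum}]
By passing to subsequences we may assume that $F_N\to e^{-m-Z}$. The limit has no zeros, so by \eqref{eq:charpoly} a given compact set contains no eigenvalue with probability tending to one. Since $T$ is symmetric, \eqref{eq:dyson} gives
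\[
\frac{d}{d\lambda}\Big(\log\det G^{-1}+\tfrac12\Tr(G\Delta_G)\Big)=\Tr\big(G(1-\Delta_{G'})\big)+\Tr(G\Delta_{G'})=\Tr G .
\]
So, on the event that no eigenvalue lies on $\Gamma$,
\[
\sum_jh(\lambda_j)-\frac1{2\pi i}\oint_\Gamma h\,\Tr G_N\,d\lambda=\frac1{2\pi i}\oint_\Gamma h\,\frac{F_N'}{F_N}\,d\lambda .
\]
The right side converges in law to $-\frac1{2\pi i}\oint_\Gamma h\,(m+Z)'\,d\lambda$, and we integrate by parts. For $h=1$ the right side is an integer that tends to zero in law. It therefore vanishes with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
Under \eqref{eq:condition}, $X=N^{-1/2}A$ is an elliptic matrix. The number $r$ is real, by invariance under permutations. Choose the diagonals so that $U_+$, $U_-$, $T_+$ and $T_-$ have the constant entries $\tau/N$, $1/N$, $t/N$ and $r/N$. Let $G_N(z)$ be $z$ times the identity. Then $\rho(S\widehat G)=|z|^2$ and $F_N=f_N$. The terms containing $\kappa_3'$ vanish because $G$ is diagonal. The limits in Theorem \ref{thm:main} are
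\begin{align*}
m(z)&=-\tfrac12\log(1-\tau z^2)+\tfrac12\kappa_2'z^2+\tfrac14\kappa_4'z^4,\\
c_+(z,w)&=\sum_{n\ge1}\frac{\tau^n+t^n}n(zw)^n+\kappa_2'\,zw+\tfrac12\kappa_4'\,(zw)^2,\\
c_-(z,w)&=\sum_{n\ge1}\frac{1+r^n}n(z\bar w)^n+\big(\E|a_{11}|^2-1-r\big)z\bar w\\
&\qquad+\tfrac12\big(\E|a_{12}a_{21}-t|^2-1-r^2\big)(z\bar w)^2 .
\end{align*}
The last two are the covariances of $\sum_nY_nz^n/\sqrt n$. So $e^{-m-Z}$ is \eqref{eq:conjecture}.

Conversely, suppose that $(f_N)$ is tight. By \eqref{eq:Ln}, the variable
\[
L_2(1)=\frac1N\sum_{i<j}(a_{ij}a_{ji}-t)+\frac1{2N}\sum_ia_{ii}^2-\frac t2
\]
is a fixed polynomial in the Taylor coefficients of $f_N$, and so is tight. By the law of large numbers, the first term on the right is tight as well. Let $\xi_{ij}$ be the real part of the difference between $a_{ij}a_{ji}$ and an independent copy. Then $N^{-1}\sum_{i<j}\xi_{ij}$ is tight. By symmetry, for all $b,R>0$,
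\[
\mathbb P\Big(\sum_{i<j}\xi_{ij}\ge bN\Big)\ge\frac12\,\mathbb P\Big(\sum_{i<j}\xi_{ij}1_{\{|\xi_{ij}|\le R\}}\ge bN\Big).
\]
If $\E\xi_{12}^2=\infty$, the central limit theorem shows that the right side tends to $1/4$ as $N\to\infty$ and then $R\to\infty$. This holds for every $b$, which contradicts tightness. The same argument applies to the imaginary part, and \eqref{eq:condition} follows.
\end{proof}

\section{Concluding Remarks}

\begin{remark}
The mean and the covariance are related by
\[
m(G)=\tfrac12c_+(G,G)-\tfrac12\ell\big(T(G\circ G^t)\big).
\]
Since $F(G)$ is bounded in $L^2$, Theorem \ref{thm:main} gives
\[
\E F(G)=\det\big(1-T(G\circ G^t)\big)^{-1/2}+o(1)
\]
for stable $G$. Thus the infinitesimal law compensates for every part of $c_+$ except the oppositely oriented annuli. In the setting of Theorem \ref{thm:conjecture} we recover $\E f_N(z)\to(1-tz^2)^{-1/2}$, which is \cite[Thm.~1.3]{fg}.
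\end{remark}

\begin{remark}
The cumulant $\kappa_3'$ does not appear in \cite{gm} or in \eqref{eq:conjecture}, but it cannot be dropped from Theorem \ref{thm:main}. Let $H$ be a symmetric orthogonal matrix with entries $\pm N^{-1/2}$. Let $X$ be real symmetric, with $\E[x_{ij}^2]=1/N$ and $\E[x_{ij}^3]=H_{ij}/N$. For $G=z(1+H)$ with $|z|<1/\sqrt2$, the term of $m(G)$ containing $\kappa_3'$ tends to $z^3$.
\end{remark}

\begin{remark}
Lemma \ref{lem:second moment} does not use uniform integrability, so it also gives tightness for sparse matrices that satisfy its moment bounds. The limits then need not be of Gaussian type, as Coste \cite{co} showed for Bernoulli entries, and we have not identified them. Note also that the converse in Theorem \ref{thm:conjecture} concerns the characteristic polynomial. We do not claim that \eqref{eq:condition} is necessary for the absence of outliers in probability.
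\end{remark}

\end{document}
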